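\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Li}{\mathrm{Li}}

\begin{document}
\title{Exact shape of the dip in the critical temperature of a spin-orbit coupled Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the condensation temperature $T_c$ of an ideal Bose gas with equal Rashba and Dresselhaus spin-orbit couplings depends on the Raman coupling $\eta$, at all densities and without the effective mass approximation. For the uniform gas a sum rule shows that $T_c$ strictly decreases up to the critical coupling $\eta=1$ and strictly increases beyond it. The cusp is one-sided: the slope is finite on the left, while $T_c$ rises as $\sqrt{\eta-1}$ on the right. In a harmonic trap we prove that the semiclassical $T_c$ has at most one dip, which always lies below $\eta=1$. The dip exists if and only if the atom number is below a threshold $N_c\simeq0.999\,(k_Ll)^6$, where $k_L$ is the Raman wavevector and $l$ the oscillator length. For bosons with large spin $s$ the lowest $T_c$ falls as $s^{-1/11}$, and at infinite spin $T_c$ vanishes as $|1-\eta|^{1/6}$, rather than with the previously reported exponent $1/8$. Finally, using classical field theory, we derive the leading interaction shift of $T_c$ in the uniform gas for $\eta>1$. Near the cusp it is proportional to the cube root of the scattering length and dominates the Hartree-Fock shift.
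\end{abstract}

\maketitle

\section{Introduction}

The realization of spin-orbit (SO) coupling in a condensate of $^{87}$Rb atoms \cite{lin} made it possible to reshape the dispersion of a Bose gas with laser light. Two Raman beams produce an equal mixture of Rashba and Dresselhaus couplings. At weak Raman coupling the lower band has two degenerate minima, and at a critical coupling they merge into a single quartic minimum. Together with the interactions this leads to stripe, plane-wave and zero-momentum condensates \cite{ho,li} (see \cite{review} for a recent review). The finite temperature phase diagram has been measured, and the condensation temperature $T_c$ was found to depend non-monotonically on the Raman coupling \cite{ji}.

Zheng, Yu, Cui and Zhai \cite{zheng} computed $T_c$ numerically and traced its dip to the density of states. They observed that a trap moves the dip to smaller coupling and removes it at large atom number, and they obtained the Hartree-Fock shift of $T_c$. Roy, Ray and Sinha \cite{roy} studied the ideal gas in more detail. They found a cusp at the critical coupling for several densities, and gave effective mass formulas away from the cusp and a low density estimate at the cusp. They located the disappearance of the dip in a trap at $\chi\approx1$, where $\chi$ is a diluteness parameter defined below. They also introduced a Dicke-like model of bosons with large spin, and reported that at infinite spin $T_c$ vanishes with exponent $1/8$. Later work has treated the interacting gas in the Popov approximation \cite{yu,chen}, other types of SO coupling in a mean-field model \cite{jakubczyk}, and the trapped gas with Rabi coupling alone \cite{sunilkumar}. To our knowledge, what is known about the shape of the dip still rests on numerical curves and on approximations that fail at the critical coupling.

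In this work we determine the shape analytically. For the uniform gas we prove that the minimum lies exactly at the critical coupling at every density, and we find the singularity there and the depth of the dip at high density. For the trapped gas we prove that there is at most one dip and give the exact condition for its existence. For large spin we find the depth and position of the dip, and correct the exponent at infinite spin. All these results are proved from the number equation of the ideal gas. We then include weak repulsion in the uniform gas, using the effective field theory that is standard for the shift of $T_c$ \cite{baym,arnold}, and find that the leading effect near the cusp is absent from Hartree-Fock theory.

The uniform gas is treated in Sec.~II and the harmonically trapped gas in Sec.~III. Bosons with large spin are considered in Sec.~IV and interactions in Sec.~V. Section VI contains a summary.

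\section{Dip and cusp of the critical temperature in a uniform gas}

At zero detuning the single particle Hamiltonian is
\begin{equation}
H=\frac{\vec p^{\,2}}{2m}+\frac{\hbar k_L}{m}p_x\sigma_z+\hbar\Omega\sigma_x .
\end{equation}
We set $\hbar=m=k_L=k_B=1$, so that energies and temperatures are in units of $\epsilon_0=\hbar^2k_L^2/m$. The Raman coupling is $\eta=\hbar\Omega/\epsilon_0\ge0$. Measured from the ground state, the two branches have energies $k_\perp^2/2+\epsilon_\pm(k_x)$, where
\begin{equation}
\epsilon_\pm=\frac{k_x^2}{2}+b\pm E,\qquad E=\sqrt{k_x^2+\eta^2},\qquad
b=\begin{cases}(1+\eta^2)/2,&\eta\le1,\\ \eta,&\eta\ge1.\end{cases}
\label{disp}
\end{equation}
For $\eta\le1$ this is simply $\epsilon_\pm=(E\pm1)^2/2$. We write $n(x)=1/(e^x-1)$. After integration over $\vec k_\perp$, the critical density is
\begin{equation}
\rho_c(T,\eta)=-\frac{T}{4\pi^2}\sum_\pm\int_{-\infty}^\infty dk_x\,\ln\left(1-e^{-\epsilon_\pm/T}\right).
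\label{rho}
\end{equation}
It increases from $0$ to $\infty$ with $T$. Hence $\rho_c=\rho$ defines $T_c(\eta)$ uniquely, and $dT_c/d\eta=-\partial_\eta\rho_c/\partial_T\rho_c$. Our first result is that, at every density,
\begin{equation}
\frac{dT_c}{d\eta}<0\quad\text{for }0<\eta<1,\qquad \frac{dT_c}{d\eta}>0\quad\text{for }\eta>1 .
\label{mono}
\end{equation}

For $\eta>1$ we have $\partial_\eta\epsilon_\pm=1\pm\eta/E>0$ whenever $k_x\neq0$. Every occupation number then decreases with $\eta$, which proves the second inequality.

For $0<\eta<1$ the Raman coupling adds states at low energy and removes them at high energy, and the two effects have to be compared. Define
\begin{equation}
G(u)=\mathrm{sgn}(u)\sqrt{u^2-\eta^2},\qquad S(u)=\frac{\mathrm{sgn}(u)}{\sqrt{u^2-\eta^2}}\qquad\text{for }|u|>\eta,
\end{equation}
and $G=S=0$ otherwise. The values of $k_x$ with $\epsilon_\pm<w^2/2$ fill a total length $2[G(w+1)+G(w-1)]$, counting both branches. An integration by parts in Eq.~(\ref{rho}) therefore gives
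\begin{equation}
\rho_c=\frac{1}{2\pi^2}\int_0^\infty dw\,w\,n(w^2/2T)\,[G(w+1)+G(w-1)] .
\label{rhow}
\end{equation}
Since $\partial_\eta G=-\eta S$, and the singularities of $S$ are integrable,
\begin{equation}
\partial_\eta\rho_c=\frac{\eta}{2\pi^2}\int_0^\infty\frac{dw}{w}\,q(w)K(w),\qquad
q(w)=\frac{w^2}{e^{w^2/2T}-1},\qquad K(w)=-S(w+1)-S(w-1).
\label{drho}
\end{equation}

The kernel $K$ changes sign only once. For $0<w<1-\eta$ it equals $[(1-w)^2-\eta^2]^{-1/2}-[(1+w)^2-\eta^2]^{-1/2}$, which is positive, and for $w>1-\eta$ it is negative. It also obeys a sum rule. Using the oddness of $S$ and then substituting $E=\sqrt{k^2+\eta^2}$, we find
\begin{equation}
\int_0^\infty\frac{dw}{w}K(w)=-\mathrm{P}\!\int_\eta^\infty\frac{dE}{\sqrt{E^2-\eta^2}}\left[\frac1{E-1}+\frac1{E+1}\right]
=-2\,\mathrm{P}\!\int_0^\infty\frac{dk}{k^2-(1-\eta^2)}=0,
\label{sumrule}
\end{equation}
where P denotes the principal value. We may thus subtract any constant from $q$ in Eq.~(\ref{drho}). In particular,
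\begin{equation}
\partial_\eta\rho_c=\frac{\eta}{2\pi^2}\int_0^\infty\frac{dw}{w}\,[q(w)-q(1-\eta)]\,K(w).
\label{positive}
\end{equation}
The function $q$ is strictly decreasing, so the bracket always has the sign of $K$. The integral is positive, which completes the proof of Eq.~(\ref{mono}).

Next we extract the singularity at $\eta=1$. Treat $b$ for the moment as an independent variable and factorize
\begin{equation}
\epsilon_+\epsilon_-=\tfrac14\left[k_x^4+4(b-1)k_x^2+4(b^2-\eta^2)\right]=\tfrac14(k_x^2+c_1^2)(k_x^2+c_2^2),\qquad \mathrm{Re}\,c_{1,2}\ge0 .
\end{equation}
Comparison of the coefficients gives $c_1+c_2=2Y(b)$, with $Y(b)=[\,b-1+\sqrt{b^2-\eta^2}\,]^{1/2}$. From $\int dk\,\ln[(k^2+c^2)/(k^2+c'^2)]=2\pi(c-c')$ it follows that
\begin{equation}
\sum_\pm\int dk_x\,\ln(1+1/\epsilon_\pm)=4\pi\,[Y(b+1)-Y(b)] .
\end{equation}
The difference $-\ln(1-e^{-\epsilon/T})-\ln(1+1/\epsilon)$ is analytic in a neighborhood of $\epsilon\ge0$ and decays as $1/\epsilon$. Its contribution to Eq.~(\ref{rho}) is therefore analytic in $(T,b,\eta)$ near $b=\eta=1$, and so is $Y(b+1)$. At the physical value of $b$ we have $Y(b)=0$ for $\eta\le1$ and $Y(b)=\sqrt{\eta-1}$ for $\eta\ge1$. Hence
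\begin{equation}
\rho_c=R(T,b,\eta)-\frac{T}{\pi}\sqrt{\eta-1}\;\theta(\eta-1),
\label{split}
\end{equation}
with $R$ analytic and $\theta$ the step function.

Let $T_1=T_c(1)$, let $\rho_T=\partial_T\rho_c(T_1,1)$, and let $\rho_\eta$ be the left derivative of $\rho_c(T_1,\eta)$ at $\eta=1$. By Eq.~(\ref{split}), $\rho_\eta$ is finite. It is also strictly positive by Fatou's lemma, because the integrand of Eq.~(\ref{positive}) is non-negative and has a nonzero limit as $\eta\to1$. The implicit function theorem now gives
\begin{equation}
T_c(\eta)-T_1=\begin{cases}\dfrac{\rho_\eta}{\rho_T}\,(1-\eta)+O\big((1-\eta)^2\big),&\eta\to1^-,\\[3mm]
\dfrac{T_1}{\pi\rho_T}\sqrt{\eta-1}+O(\eta-1),&\eta\to1^+.\end{cases}
\label{cusp}
\end{equation}
The cusp has a finite slope on one side and a vertical tangent on the other. The effective mass formulas \cite{roy}, which behave as $|1-\eta|^{1/3}$ on both sides, do not show this asymmetry.

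The sum rule also gives the dip in a dense gas, where $T\gg1$. Replace $q$ by $q-2T$ in Eq.~(\ref{drho}), and note that $0\le2T-q\le w^2/2$. The region $w<3$ then contributes $O(1)$, uniformly in $\eta$, while $K=-2/w+O(w^{-3})$ for $w>3$. With $w=\sqrt{2T}\,u$ we obtain
\begin{equation}
\partial_\eta\rho_c=\frac{\eta\sqrt{2T}}{\pi^2}\int_0^\infty du\left[\frac1{u^2}-n(u^2)\right]+O(1)=\frac{2\eta\,|\zeta(1/2)|\sqrt T}{(2\pi)^{3/2}}+O(1).
\end{equation}
In the same limit Eq.~(\ref{rhow}) gives $\partial_T\rho_c\simeq3\zeta(3/2)\sqrt T/(2\pi)^{3/2}$. Therefore, for $0\le\eta\le1$,
\begin{equation}
\lim_{\rho\to\infty}\,[T_c(0)-T_c(\eta)]=\frac{|\zeta(1/2)|}{3\zeta(3/2)}\,\eta^2\simeq0.186\,\eta^2 .
\label{dense}
\end{equation}
The relative depth of the dip vanishes at high density, but its absolute depth tends to $0.186\,\epsilon_0$.

\section{Existence and uniqueness of the dip in a harmonic trap}

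Consider $N$ bosons in a harmonic trap of frequency $\omega$ and oscillator length $l=\omega^{-1/2}$. As in Refs.~\cite{zheng,roy} we work in the semiclassical limit, in which $N\to\infty$ at fixed $T_0=\omega[N/\zeta(3)]^{1/3}$. Here $T_0$ is the critical temperature of spinless bosons, and the diluteness parameter of Ref.~\cite{roy} is $\chi=\epsilon_0/T_0=(k_Ll)^2[\zeta(3)/N]^{1/3}$. The number equation is
\begin{equation}
\zeta(3)T_0^3=\mathcal N(T_c,\eta),\qquad
\mathcal N(T,\eta)=\frac{T^{5/2}}{\sqrt{2\pi}}\sum_\pm\int dk_x\,\Li_{5/2}\left(e^{-\epsilon_\pm/T}\right).
\label{trap}
\end{equation}
We shall show that there is a single point $\eta_*<1$ such that $T_c$ strictly decreases on $[0,\eta_*]$ and strictly increases on $[\eta_*,\infty)$. We shall also show that $\eta_*>0$ if and only if $\chi$ exceeds an explicit number $\chi_c$. The reasoning adapts standard ideas on log-concavity and sign changes \cite{ibragimov,karlin} to the Bose function.

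For $\eta\ge1$ the function $\mathcal N$ strictly decreases with $\eta$, for the same reason as in Sec.~II. For $\eta\le1$ we put $a=(2T)^{-1/2}$ and $y=a^2\eta^2$, and define
\begin{equation}
L(w)=\Li_{5/2}(e^{-w^2}),\qquad \Phi(v)=L(a-v)+L(a+v),\qquad F(y)=\Phi(\sqrt y).
\end{equation}
Then $\mathcal N=\pi^{-1/2}T^3\int_0^\infty F(y+t)\,t^{-1/2}dt$. Its derivative with respect to $\eta^2$ is a positive multiple of
\begin{equation}
W(y)=\int_0^\infty F'(y+t)\,\frac{dt}{t^{1/2}}=\frac12\int_0^\infty[F(y+t)-F(y)]\,\frac{dt}{t^{3/2}} .
\label{W}
\end{equation}

We first establish two properties of the odd function $h(w)=-L'(w)=2w\,\varphi(w^2)$, where $\varphi(x)=\Li_{3/2}(e^{-x})$. They are that
\begin{equation}
Z(w)=\frac{h''(w)}{h(w)}\quad\text{and}\quad B(w)=-\frac{w\,h'(w)}{h(w)}\quad\text{are strictly increasing for }w>0 .
\label{ZB}
\end{equation}
With $x=w^2$ we have $Z=(4x\varphi''+6\varphi')/\varphi$ and $B=-1-2x\varphi'/\varphi$. We use the representation
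\begin{equation}
\varphi^{(i)}(x)=\frac{2}{\sqrt\pi}\int_x^\infty(\xi-x)^{1/2}\,n^{(i)}(\xi)\,d\xi ,\qquad i=0,1,2,
\end{equation}
write $x=\xi-(\xi-x)$ in the prefactors, and integrate the second part by parts. Since $n'=-n(1+n)$ and $n''=n(1+n)(1+2n)$, the result is
\begin{equation}
Z=4\big\langle(1+n)(c-3)\big\rangle_x,\qquad B=2\big\langle\xi(1+n)\big\rangle_x-4,\qquad c=\xi(1+2n)=\xi\coth\frac\xi2 .
\end{equation}
Here $\langle\cdots\rangle_x$ is the average over $\xi>x$ with weight $(\xi-x)^{1/2}n(\xi)$. For $x_2>x_1$ the ratio of the weight at $x_2$ to the weight at $x_1$ is a non-decreasing, non-constant function of $\xi$. By Chebyshev's covariance inequality, the average of any strictly increasing function of $\xi$ therefore strictly increases with $x$.

It remains to check the two averaged functions. The function $\xi(1+n)=\xi/(1-e^{-\xi})$ is increasing. For the other one,
\begin{equation}
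\frac{1}{1+n}\frac{d}{d\xi}\big[(1+n)(c-3)\big]=c'+n(3-c)=(1-3\xi n)+n(5-4\xi n).
\end{equation}
For $\xi\le2$ the middle expression is positive, because $c'>0$ and $c\le2\coth1<3$. For $\xi>2$ the last expression is positive, because $\xi n<2/(e^2-1)<1/3$. This proves Eq.~(\ref{ZB}).

One consequence will be used twice. Since $L=\int_w^\infty h$ and $L''=\int_w^\infty Zh$, the ratio $V=L''/L$ is an average of $Z$ over $(w,\infty)$. Hence
\begin{equation}
V>Z,\qquad V'=\frac hL\,(V-Z)>0\qquad\text{for }w>0 .
\label{V}
\end{equation}

We now determine the shape of $\Phi$. Let the subscripts $\pm$ denote evaluation at $a\pm v$, so that $\Phi'=h_--h_+$. This is negative for $v\ge a$. For $0<v<a$,
\begin{equation}
\partial_v\left(h_-\partial_vh_+-h_+\partial_vh_-\right)=(Z_+-Z_-)\,h_+h_->0 .
\end{equation}
The ratio $h_+/h_-$ therefore either increases throughout, or first decreases and then increases. It equals $1$ at $v=0$ and diverges as $v\to a$. Thus there is a $v_0\in[0,a)$ such that $\Phi'>0$ for $0<v<v_0$ and $\Phi'<0$ for $v>v_0$.

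On the interval $0<v<v_0$, Eqs.~(\ref{ZB}) and (\ref{V}) give
\begin{equation}
\Phi'''=Z_-h_--Z_+h_+<Z_-\Phi',\qquad \Phi''=V_-L_-+V_+L_+>Z_-\Phi ,
\end{equation}
and so $\Phi\Phi'''<\Phi'\Phi''$. It follows that
\begin{equation}
\frac{d}{dv}\left[v^2\Phi^2\,\frac{d}{dv}\frac{\Phi'}{v\Phi}\right]
=\frac{d}{dv}\left[v(\Phi\Phi''-\Phi'^2)-\Phi\Phi'\right]=v(\Phi\Phi'''-\Phi'\Phi'')-2\Phi'^2<0 .
\end{equation}
The bracket vanishes at $v=0$, so it is negative on this interval. Now $F'/F=\Phi'/(2v\Phi)$. We conclude that $F'/F$ is positive and strictly decreasing for $0<y<y_0=v_0^2$, and negative for $y>y_0$.

For every $t>0$ the ratio $F(y+t)/F(y)$ is therefore strictly decreasing in $y$ on $[0,y_0]$. By Eq.~(\ref{W}), so is $W/F$. For $y\ge y_0$, which includes the point $y=a^2$ where $\eta=1$, the same equation shows that $W<0$. There are thus two possibilities at a given temperature. If $W(0)\le0$, then $\mathcal N$ strictly decreases for all $\eta\geq 0$. If $W(0)>0$, then $\mathcal N$ strictly increases up to a single maximum at some $\eta<1$ and strictly decreases afterwards.

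To pass to fixed $N$, take $\eta_1<\eta_2<\eta_3$ and let $T$ be the larger of $T_c(\eta_1)$ and $T_c(\eta_3)$. Then $\mathcal N(T,\eta)\ge\zeta(3)T_0^3$ at $\eta_1$ and at $\eta_3$. The inequality is therefore strict at $\eta_2$, which means that $T_c(\eta_2)<T$. So $T_c$ strictly decreases up to a single point $\eta_*$ and then strictly increases. We have $\eta_*<1$ because $W<0$ at $\eta=1$. Moreover, $\eta_*>0$ exactly when $W(0)>0$ at $T=T_c(0)$.

To turn this into a condition on $\chi$, we need the temperature dependence of $W$. In terms of the kernel of Sec.~II, Eq.~(\ref{W}) reads $W=\int_0^\infty h(aw)K(w)\,dw$. At $\eta=0$ this is a principal value with $K=2w/(1-w^2)$. At fixed $\eta<1$, Eq.~(\ref{ZB}) and the single sign change of $K$ give
\begin{equation}
a\,\partial_aW+B(a-a\eta)\,W=\int_0^\infty\big[B(a-a\eta)-B(aw)\big]\,h(aw)K(w)\,dw>0 .
\label{once}
\end{equation}
As the temperature is lowered, $W$ can therefore cross zero only once, from negative to positive values. Raising $\chi$ lowers $T_c$ at every $\eta$. It follows that the dip exists on a half-line $\chi>\chi_c$, and that $\eta_*$ strictly increases with $\chi$ there.

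The threshold is the zero of $W(0)$. Let $D(x)=x\int_0^1e^{-x^2(1-u^2)}du$ be the Dawson function, which satisfies $D'=1-2xD$ and $\mathrm P\!\int e^{-u^2}du/(x-u)=2\sqrt\pi D(x)$. Expanding $h$ in Gaussians, we get $W(0)=-2\sqrt\pi f(X)$, where $X=a^2$ and
\begin{equation}
f(X)=\sum_{j\ge1}\frac{D'(\sqrt{jX})}{j^2}=\frac{d}{da}\left[a\int_0^1\Li_2\left(e^{-a^2(1-u^2)}\right)du\right].
\label{f}
\end{equation}
We insert the expansion $\Li_2(e^{-x})=\pi^2/6+x\ln x-x-x^2/4+x^3/72-x^5/14400+\cdots$, which converges for $0<x<2\pi$. The operation in Eq.~(\ref{f}) maps $x^k$ to $4^k\Gamma(k+1)^2X^k/\Gamma(2k+1)$, and the logarithm follows by differentiation in $k$. This gives
\begin{equation}
f(X)=\frac{\pi^2}{6}+2X(\ln4X-2)-\frac23X^2+\frac{2}{45}X^3-\frac{4}{14175}X^5+O(X^7).
\end{equation}
The zero, which is unique by Eq.~(\ref{once}), is $X_c\simeq0.670$. Since $T_c(0)=2^{-1/3}T_0$, we have $X=2^{-2/3}\chi$ at $\eta=0$. The dip therefore exists if and only if
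\begin{equation}
\chi>\chi_c=2^{2/3}X_c\simeq1.064,\qquad\text{that is,}\qquad N<N_c=\frac{\zeta(3)}{4X_c^3}(k_Ll)^6\simeq0.999\,(k_Ll)^6 .
\label{Nc}
\end{equation}
This agrees with the numerical estimate $\chi\approx1$ of Ref.~\cite{roy}. For the parameters of Ref.~\cite{zheng}, a recoil frequency of $2.2$~kHz and a trap frequency of $50$~Hz, one has $(k_Ll)^2=88$ and $N_c\simeq6.8\times10^5$.

\section{Depth and position of the dip for large spin}

The Dicke-like model \cite{dicke} of Ref.~\cite{roy} describes trapped bosons with spin $s$. In our units,
\begin{equation}
H_s=\frac{\vec p^{\,2}}{2}+\frac{\omega^2\vec r^{\,2}}{2}+\sqrt{\frac2s}\,p_xS_z+2\eta S_x ,
\end{equation}
which reduces to the model of Sec.~III for $s=1/2$. We treat the orbital motion semiclassically as before, but keep the spin quantized. Put $k_x=\sqrt{2s}\,\kappa$ and $E=\sqrt{\kappa^2+\eta^2}$. The $2s+1$ bands, measured from the ground state, are $2s\,\epsilon_-(\kappa)+2jE$ with $j=0,\dots,2s$. The function $\mathcal N$ in Eq.~(\ref{trap}) becomes
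\begin{equation}
\mathcal N=\sqrt{\frac s\pi}\;T^{5/2}\sum_{j=0}^{2s}\int d\kappa\,\Li_{5/2}\left(e^{-[2s\epsilon_-(\kappa)+2jE]/T}\right).
\label{spin}
\end{equation}
For $\eta>1$ all these energies increase with $\eta$. So the lowest critical temperature $T_{\min}$ is attained in $0\le\eta\le1$ for every spin.

In this range we put $a=\sqrt{s/T}$, $r=a\eta$, $z=a(1-\eta)$ and $t=a(E-\eta)$. The term $j=0$ is then
\begin{equation}
\mathcal N_0=\frac{2T^3}{\sqrt\pi}\int_0^\infty L(t-z)\,\frac{t+r}{\sqrt{t(t+2r)}}\,dt .
\end{equation}
The fraction lies between $\sqrt{r/2t}$ and $\sqrt{r/2t}+1$. Therefore
\begin{equation}
0\le\frac{\mathcal N_0}{T^3}-\sqrt{\frac{2a\eta}{\pi}}\,\Lambda(z)\le2\zeta(3),\qquad \Lambda(z)=\int_0^\infty L(t-z)\,\frac{dt}{\sqrt t}.
\label{N0}
\end{equation}
For the terms $j\ge1$ we use $\Li_{5/2}(e^{-x-x'})\le e^{-x'}\Li_{5/2}(e^{-x})$. The region $E\ge1/2$ contributes at most $n(1/T)\,\mathcal N_0$. The region $E<1/2$ has length less than $1$, and contributes at most $2\pi^{-1/2}\zeta(5/2)\,T^4a^3e^{-a^2/4}$. The function $\Lambda$ is bounded and $a\ge(2T)^{-1/2}$. Hence, as $T\to0$,
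\begin{equation}
\mathcal N=\sqrt{\frac2\pi}\;s^{1/4}T^{11/4}\left[\sqrt\eta\,\Lambda\big(a(1-\eta)\big)+o(1)\right],
\label{scaling}
\end{equation}
uniformly in $s\ge1/2$ and $0\le\eta\le1$.

The function $\Lambda$ has a single maximum. Indeed, Eq.~(\ref{V}) gives $(L'^2-LL'')'=-hL(V-Z)<0$ for $w>0$. Since $L'^2-LL''$ vanishes at infinity, it is positive, and the even function $L$ is strictly log-concave. Consequently
\begin{equation}
\frac{\Lambda'(z)}{L(z)}=\frac12\int_0^\infty\left[1-\frac{L(t-z)}{L(-z)}\right]\frac{dt}{t^{3/2}}
\end{equation}
is strictly decreasing in $z$. It is positive at $z=0$, and $\Lambda\to0$ as $z\to\infty$. The maximum is therefore attained at a unique point $z_*>0$.

Now let $s\chi^{12}\to\infty$. This covers both large spin at fixed $\chi$ and a dilute gas at fixed spin. The lower bound in Eq.~(\ref{N0}), taken at $\eta=1$, shows that $T_c(1)\to0$ and hence $T_{\min}\to0$. We can thus use Eq.~(\ref{scaling}) in the condition $\max_\eta\mathcal N(T_{\min},\eta)=\zeta(3)T_0^3$. We obtain, for the minimum and for any point $\eta_*$ where it is attained,
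\begin{equation}
T_{\min}\simeq\left[\sqrt{\frac\pi2}\,\frac{\zeta(3)}{\Lambda(z_*)}\right]^{4/11}\frac{T_0^{12/11}}{s^{1/11}},\qquad
1-\eta_*\simeq z_*\sqrt{\frac{T_{\min}}{s}}\;\propto\;(s\chi)^{-6/11},
\label{Tmin}
\end{equation}
with relative errors that tend to zero. The value $T_c(1)$ is given by the first formula with $\Lambda(z_*)$ replaced by $\Lambda(0)=2\Gamma(5/4)\zeta(11/4)$. For $s=1/2$, Eq.~(\ref{Tmin}) gives the rate at which the dip of Sec.~III approaches the critical coupling.

We can also let $s\to\infty$ at fixed $\eta\ne1$. Laplace's method about the minima of $\epsilon_-$, where $E=\bar\eta=\max(1,\eta)$, turns Eq.~(\ref{spin}) into an equation for the limiting critical temperature $T_\infty$:
\begin{equation}
\zeta(3)T_0^3=A(\eta)\,T_\infty^3\sum_{j\ge0}\Li_3\left(e^{-2j\bar\eta/T_\infty}\right),\qquad
A(\eta)=\begin{cases}2/\sqrt{1-\eta^2},&\eta<1,\\ \sqrt{\eta/(\eta-1)},&\eta>1.\end{cases}
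\label{inf}
\end{equation}
If $T_\infty\gg\bar\eta$, the sum is $\zeta(4)T_\infty/2\bar\eta$. We then recover the saddle point result of Ref.~\cite{roy}, which is proportional to $|1-\eta|^{1/8}$. That regime cannot extend to $\eta=1$, because $T_\infty\to0$ there while the spin gap $2\bar\eta$ stays finite. Close to the critical coupling only $j=0$ survives, and
\begin{equation}
T_\infty\simeq T_0\left(\frac{1-\eta}{2}\right)^{1/6}\quad(\eta\to1^-),\qquad T_\infty\simeq T_0\,(\eta-1)^{1/6}\quad(\eta\to1^+).
\end{equation}
The asymptotic exponent is $1/6$. The exponent $1/8$ describes only an intermediate window, which is present when $\chi\ll1$.

\section{Weak interactions near the cusp}

We return to the uniform pseudospin-$1/2$ gas and add a spin-independent repulsion of strength $g=4\pi a_s$, where $a_s$ is the scattering length. We use the reduction to a classical field theory developed for spinless bosons in Refs.~\cite{baym,arnold,kashurnikov}. In this approach the static long-wavelength modes are treated non-perturbatively and all other modes perturbatively. It is the standard method for the dilute limit, but it is not a mathematical proof, and the preceding sections do not depend on it.

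We need one published result. For spinless bosons $\Delta T_c/T_c=c_0a_s\rho^{1/3}$, with $c_0=1.32\pm0.02$ \cite{arnold} (Ref.~\cite{kashurnikov} finds $1.29\pm0.05$). Equivalently, at fixed temperature,
\begin{equation}
\Delta\rho_c=-CgT^2,\qquad C=\frac{3c_0\,\zeta(3/2)^{4/3}}{32\pi^3}=0.0144\pm0.0002 .
\label{C}
\end{equation}

To first order in $g$ the perturbative modes generate the Hartree-Fock self-energy $\frac g2(3\rho+M\sigma_x)$, where
\begin{equation}
M=-\int\frac{d^3k}{(2\pi)^3}\,\frac{\eta}{E}\,(n_--n_+)<0
\end{equation}
and $n_\pm$ are the ideal gas occupations of the two branches. Apart from a shift of the chemical potential $\mu$, this replaces $\eta$ by $\eta+gM/2$, as found in Ref.~\cite{zheng}. For $\eta>1$, and on both sides close to $\eta=1$, the remaining static modes belong to the lower branch near $\vec k=0$. Their action is
\begin{equation}
\mathcal S=\frac1T\int d^3r\left[\frac12|\nabla_\perp\psi|^2+\frac\delta2|\partial_x\psi|^2+\frac1{8\eta^3}|\partial_x^2\psi|^2-\mu|\psi|^2+\frac g2|\psi|^4\right],\qquad \delta=1-\frac1\eta .
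\label{action}
\end{equation}
The dependence of the spinor on $k_x$ only adds interaction terms with extra gradients, which are of higher order.

At fixed $\eta>1$ and $g\to0$, the term with $\partial_x^2\psi$ is negligible at the momenta of the critical fluctuations. The substitution $x=\delta^{1/2}x'$, $\psi=\delta^{-1/4}\psi'$ then maps Eq.~(\ref{action}) onto the isotropic theory with coupling $g\delta^{-1/2}$. By Eq.~(\ref{C}), the critical value of $\langle|\psi|^2\rangle$ is shifted by $-CgT^2/\delta$. Adding the Hartree-Fock term and solving for the temperature, we obtain the complete first order shift
\begin{equation}
\Delta T_c=\frac{g}{\partial_T\rho_c}\left[CT^2\frac{\eta}{\eta-1}-\frac M2\,\partial_\eta\rho_c\right]+o(g),\qquad \eta>1 .
\label{shift}
\end{equation}
The right-hand side is evaluated in the ideal gas at $T=T_c$.

The second term in the bracket is the Hartree-Fock result, and it is negative. By Eq.~(\ref{split}) it behaves as $-|M|T/(4\pi\sqrt{\eta-1})$ as $\eta\to1^+$. The first term is positive and diverges faster. Just above the critical coupling, sufficiently weak repulsion therefore raises $T_c$, whereas Hartree-Fock theory predicts that it lowers $T_c$ \cite{zheng}.

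The expansion (\ref{shift}) fails when $\delta\sim(gT)^{2/3}$. In this region Eq.~(\ref{action}) describes a uniaxial Lifshitz point \cite{hornreich}. We set $\eta=1$ in the term with $\partial_x^2\psi$ and rescale
\begin{equation}
x=\ell x',\qquad \vec r_\perp=\ell^2\vec r_\perp^{\,\prime},\qquad \psi=(T/\ell)^{1/2}\psi',\qquad \ell=(gT)^{-1/3}.
\end{equation}
This removes $g$ and $T$ from the action. Once $\mu$ is tuned to the transition, the only parameter left is $\delta\ell^2$.

No ultraviolet cutoff survives either. Count $k_x$ with dimension one and $k_\perp$ with dimension two. A graph with $p$ vertices then has degree of divergence $4-3p$ in the self-energy and $1-3p$ in the density. The only divergences are the tadpole, which is absorbed in $\mu$, and the density of the free theory at $\delta=\mu=0$, which is contained in $\rho_c(T,1)$. The critical density is thus $\rho_c(T,1)-(T/\ell)\,\mathcal F(\delta\ell^2)$, with a universal function $\mathcal F$. (Should the transition be of first order for $\delta<0$, we mean the density on its normal side.) The perturbative modes only add corrections of order $\delta$ and $g$. It follows that
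\begin{equation}
T_c-T_1=\frac{T_1}{\rho_T}\,(gT_1)^{1/3}\,\mathcal F\!\left(\frac{\eta-1}{(gT_1)^{2/3}}\right)+o(g^{1/3}),\qquad
\mathcal F(u)\simeq\frac{\sqrt u}{\pi}+\frac Cu\quad\text{for }u\gg1 .
\label{lifshitz}
\end{equation}
The form at large $u$ is fixed by Eqs.~(\ref{cusp}) and (\ref{shift}).

The term $\sqrt u/\pi$ is the cusp of the ideal gas. Since $C\neq0$, interactions change $T_c$ by an amount of order $a_s^{1/3}$ in a window $|\eta-1|\sim a_s^{2/3}$. Hartree-Fock theory only displaces $\eta$ by $O(g)$, and by Eq.~(\ref{cusp}) this changes $T_c$ by at most $O(a_s^{1/2})$. It therefore misses the leading effect. Related fractional powers of $gT$ were found by Wu, Zhou and Wu \cite{wu} for the correlation length and density of uncondensed bosons with an isotropic quartic dispersion. We have not calculated $\mathcal F(u)$ for $u\lesssim1$, which would require a simulation of the action (\ref{action}).

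\section{Conclusion}

We have determined the dependence of the condensation temperature on the Raman coupling for ideal bosons with equal Rashba and Dresselhaus SO couplings. In the uniform gas the sum rule (\ref{sumrule}) pins the minimum of $T_c$ to the critical coupling at every density. The minimum is approached linearly from below and as a square root from above, and its depth tends to $0.186\,\hbar^2k_L^2/m$ in a dense gas.

In a harmonic trap the semiclassical $T_c$ has at most one dip. It appears at zero Raman coupling when the atom number falls below the threshold (\ref{Nc}). As the gas is diluted it moves monotonically towards the critical coupling, which it never reaches. For large spin the lowest $T_c$ decreases as $s^{-1/11}$ and its distance from the critical coupling as $s^{-6/11}$. At infinite spin $T_c$ vanishes with exponent $1/6$. The uniqueness of the dip has been proved here only for pseudospin $1/2$.

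Within classical field theory, weak repulsion shifts $T_c$ of the uniform gas according to Eq.~(\ref{shift}) above the critical coupling, and by an amount of order $a_s^{1/3}$ near the cusp. A SO coupled gas in a box potential should therefore be much more sensitive to critical fluctuations than an ordinary dilute gas, where the shift is linear in $a_s$.

\end{document}
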